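\documentclass[10pt,a4paper]{article}
\usepackage[a4paper]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Ex}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sn}{\mathsf n}
\newcommand{\sm}{\mathsf m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tc}{T_{\mathrm{crit}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
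\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Graph-based equilibrium problems for non-intersecting\\ Brownian motions at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delvaux and Kuijlaars proved that, at sufficiently low temperature, the limiting distribution of non-intersecting Brownian motions with $p$ starting points and $q$ ending points solves a vector equilibrium problem attached to a connected bipartite graph. We give a characterization that holds at every temperature and for every graph. The edges of the graph are replaced by pairs of unit vectors, and the limiting distribution is the largest of the resulting equilibrium measures in the convex order. For a connected graph we show that there is a single critical temperature, and that the paths form $p+q-1$ groups precisely below it. Delvaux and Kuijlaars expected their theorem to hold whenever there are $p+q-1$ groups. We disprove this for all $p,q\ge2$. We prove that it becomes true when the supports of the measures are required to be ordered, and that the ordered problem gives the limit if and only if the temperature is at most critical. The main new step is a formula for the derivatives of the Harish-Chandra--Itzykson--Zuber integral in terms of the ground state of a mean field ferromagnet.
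\end{abstract}

\section{Introduction}

We study $n$ Brownian motions on the line that leave from $p$ given points at time $0$, arrive at $q$ given points at time $1$, and are conditioned not to meet. Their variance is $T/n$, and $T$ is called the temperature. The question is how the paths are distributed at an intermediate time $t$ when $n$ is large.

For $p=q=1$ the answer is a semicircle law. For $p=1$ and any $q$ the positions are the eigenvalues of a Gaussian matrix with external source, and the answer is given by Pastur's equation \cite{BK,Pastur}. Particular cases with $p=q=2$ were solved in \cite{DKV,DK0}.

For general $p$ and $q$, Delvaux and Kuijlaars \cite{DK} found an electrostatic description. They form a graph $G$ by joining a starting point to an ending point when a positive fraction of the paths connects them. Each edge carries a measure, and two measures repel each other when their edges share a vertex. The main theorem of \cite{DK} says that the minimizer of the energy gives the limiting distribution, provided that $G$ is connected and that $T$ is below an unspecified threshold. In that regime the paths form $p+q-1$ groups. The authors expected the theorem to hold for as long as there are $p+q-1$ groups, up to a critical temperature at which two groups merge in a Pearcey transition \cite[Section 2.2]{DK}.

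Our first goal is to remove both hypotheses. We keep the energy of \cite{DK}, but allow a particle to be attached to a superposition of vertices. This leads to a family of convex equilibrium problems on the real line. At every temperature, the limiting distribution is the most spread out of their solutions.

Our second goal is to decide when the graph $G$ itself is the optimal member of the family. This happens exactly up to a critical temperature. The expectation in \cite{DK} turns out to need a correction. The limiting distribution minimizes the energy among vectors of measures with ordered supports, and it need not be the global minimizer.

\section{Statement of results}

\subsection{Assumptions}

Fix $p,q\ge1$, points $a_1>\dots>a_p$ and $b_1>\dots>b_q$, and numbers $T>0$ and $t\in(0,1)$. We consider $n$ non-intersecting Brownian bridges on $[0,1]$ with variance $T/n$ per unit time, of which $n_k$ start at $a_k$ and $m_l$ end at $b_l$. We assume that
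\[ n_k/n\to\sn_k>0,\qquad m_l/n\to\sm_l>0\qquad\text{as } n\to\infty. \]
Let $L_n$ be the empirical distribution of the positions at time $t$, and put
\[ \theta=Tt(1-t). \]

The fraction of the paths that go from $a_k$ to $b_l$ has a limit $t_{k,l}$. The edges of $G$ are the pairs $(k,l)$ with $t_{k,l}>0$. If $G$ is connected, it has $N=p+q-1$ edges $(k(i),l(i))$, $i=1,\dots,N$, and these form a lattice path from $(1,1)$ to $(p,q)$. The step from $i$ to $i+1$ is \emph{horizontal} if $l$ increases by one, and \emph{vertical} if $k$ does. We write $t_i=t_{k(i),l(i)}$.

\subsection{Equilibrium problems}

Let $S_d$ be the set of unit vectors in $\R^d$ with non-negative entries. A \emph{generalized edge} is a pair $e=(\phi,\psi)$ in $\cG=S_p\times S_q$. We define the interaction of two generalized edges and the center of a generalized edge by
\begin{equation}\label{eq:Ac}
A(e,e')=\frac{\ip{\phi}{\phi'}^2+\ip{\psi}{\psi'}^2}{2},\qquad
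c(e)=(1-t)\sum_{k}a_k\phi_k^2+t\sum_l b_l\psi_l^2 .
\end{equation}
An ordinary edge $(k,l)$ is identified with the pair formed by the $k$th and the $l$th coordinate vectors.

\begin{definition}\label{def:path}
An \emph{admissible path} is a measurable map $\gamma=(\phi,\psi):(0,1)\to\cG$ with
\[ \int_0^1\phi_k(s)^2\,ds=\sn_k,\qquad \int_0^1\psi_l(s)^2\,ds=\sm_l\qquad\text{for all }k,l. \]
The equilibrium problem for $\gamma$ is to minimize
\begin{equation}\label{eq:energy}
\cE_\gamma(x)=\iint A(\gamma(s),\gamma(s'))\log\frac1{|x(s)-x(s')|}\,ds\,ds'
+\frac1{2\theta}\int\big(x(s)-c(\gamma(s))\big)^2ds
\end{equation}
over the set $\cQ$ of non-decreasing functions $x\in L^2(0,1)$. Here $0\cdot\infty=0$. The minimizer $x_\gamma$ exists and is unique (Lemma \ref{lem:exist}). The \emph{equilibrium measure} $\mu_\gamma$ is the image of Lebesgue measure under $x_\gamma$.
\end{definition}

Suppose that $G$ is connected. Let $\gamma_G$ be the path that visits the edges $N,N-1,\dots,1$ in this order and stays at edge $i$ for a length $t_i$. For these edges, \eqref{eq:Ac} gives the centers $c_i=(1-t)a_{k(i)}+tb_{l(i)}$. It gives $A_{ii}=1$, $A_{ij}=1/2$ for distinct edges with a common vertex, and $A_{ij}=0$ otherwise. So \eqref{eq:energy} becomes the functional of \cite{DK},
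\begin{equation}\label{eq:DK}
E(\mu_1,\dots,\mu_N)=\sum_{i,j}A_{ij}\iint\log\frac1{|x-y|}\,d\mu_i(x)\,d\mu_j(y)
+\frac1{2\theta}\sum_i\int(x-c_i)^2\,d\mu_i(x),
\end{equation}
where $\mu_i$ has mass $t_i$. The condition $x\in\cQ$ says that the vector is \emph{ordered}:
\begin{equation}\label{eq:order}
\sup\supp\mu_{i+1}\le\inf\supp\mu_i,\qquad i=1,\dots,N-1.
\end{equation}
We call the minimizer of $E$ under \eqref{eq:order} the \emph{ordered minimizer}. It is \emph{separated} if all inequalities in \eqref{eq:order} are strict. The vector used in \cite{DK} is the minimizer of $E$ without \eqref{eq:order}, which we call the \emph{unconstrained minimizer}.

\subsection{The limiting distribution at arbitrary temperature}

For probability measures we write $\nu\preceq\mu$ if $\int f\,d\nu\le\int f\,d\mu$ for all convex $f$. This is the convex order. Our main result needs no assumption on $T$ or on $G$.

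\begin{theorem}\label{thm:main}
For every $T>0$ and $t\in(0,1)$ the following hold.
\begin{enumerate}
\item[\rm(a)] $L_n$ converges weakly, in probability, to a non-random measure $\mu^*$ with compact support. In particular $\mu^*$ is the limiting mean distribution.
\item[\rm(b)] $\mu^*$ is the largest equilibrium measure. That is, $\mu_\gamma\preceq\mu^*$ for every admissible path $\gamma$, and equality holds for some $\gamma$. Hence $\mu_\gamma=\mu^*$ if and only if $\gamma$ maximizes $\int x^2d\mu_\gamma$.
\item[\rm(c)] If $\mu_\gamma=\mu^*$, then there are real symmetric matrices $W_1$ and $W_2$ such that, for almost every $s$, the vectors $\phi(s)$ and $\psi(s)$ are eigenvectors for the largest eigenvalues of
\[ x_\gamma(s)\diag(a_1,\dots,a_p)+W_1\qquad\text{and}\qquad x_\gamma(s)\diag(b_1,\dots,b_q)+W_2 . \]
\end{enumerate}
\end{theorem}

Two special paths illustrate the theorem. Diagonal matrices $W_1,W_2$ produce ordinary edges, as in $\gamma_G$. At the other extreme, the constant path $\phi_k=\sqrt{\sn_k}$, $\psi_l=\sqrt{\sm_l}$ has $A\equiv1$, and its equilibrium measure is a semicircle law of variance $\theta$. By part (c), finitely many parameters suffice to describe the optimal edge as a function of the position.

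The characterization extends to general endpoints. Suppose that the starting and ending points stay bounded and that their empirical distributions converge to $\nu_0$ and $\nu_1$. A generalized edge is then a pair of non-negative unit vectors $\phi\in L^2(\nu_0)$, $\psi\in L^2(\nu_1)$. The sums in \eqref{eq:Ac} become integrals, and admissibility means that the functions $\int_0^1\phi(s)^2ds$ and $\int_0^1\psi(s)^2ds$ equal $1$ almost everywhere.

\begin{corollary}\label{cor:general}
In this setting $L_n$ converges in probability to the least upper bound of the measures $\mu_\gamma$ in the convex order.
\end{corollary}

\subsection{The critical temperature}

The next theorem gives the exact range in which the graph $G$ describes the limit.

\begin{theorem}\label{thm:crit}
Let $p,q\ge2$, let $G$ be connected, and let $(\mu_1,\dots,\mu_N)$ be the ordered minimizer. For each $t\in(0,1)$ there is $\Tc=\Tc(t)\in(0,\infty)$ with the following properties.
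\begin{enumerate}
\item[\rm(a)] The support of $\mu^*$ consists of at most $N$ intervals. It consists of $N$ disjoint intervals if and only if $T<\Tc$, and this holds if and only if the ordered minimizer is separated.
\item[\rm(b)] We have $\mu^*=\mu_1+\dots+\mu_N$ if and only if $T\le\Tc$.
\item[\rm(c)] For $T<\Tc$, each $\mu_i$ is supported on an interval. Its density is real analytic and positive in the interior and has square root zeros at the endpoints.
\item[\rm(d)] For $T=\Tc$, the supports are intervals and at least two of them touch. At each common endpoint $\xi$ the density of $\mu^*$ is $(C+o(1))|x-\xi|^{1/3}$ with $C>0$.
\end{enumerate}
\end{theorem}

The constraint \eqref{eq:order} cannot be dropped.

\begin{theorem}\label{thm:counter}
Let $p,q\ge2$, and let $\tilde\mu$ be the sum of the components of the unconstrained minimizer for a connected graph $G$.
\begin{enumerate}
\item[\rm(a)] We always have $\tilde\mu\preceq\mu^*$. Equality holds if and only if the unconstrained minimizer is ordered and $T\le\Tc$.
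\item[\rm(b)] For every lattice path from $(1,1)$ to $(p,q)$ and every $t\in(0,1)$, there are weights $t_i>0$, endpoints $a_k,b_l$ and a temperature $T<\Tc(t)$ for which $\tilde\mu\ne\mu^*$.
\end{enumerate}
\end{theorem}

Thus the extension of \cite[Theorem 2.4]{DK} expected by its authors fails for every shape of the graph, and Theorem \ref{thm:crit} is its corrected form.

\begin{remark}
Our results concern weak limits. The exponent $1/3$ in Theorem \ref{thm:crit}(d) is the one associated with a Pearcey transition, but we do not study the correlation kernel.
\end{remark}

\subsection{Comparison with earlier work}

At arbitrary temperature the limit is known to be governed by a variational problem for a density and a velocity field in space-time. This problem was found by Matytsin \cite{Mat} and justified by Guionnet and Zeitouni \cite{Gui,GZ}. The existence of the limit can be deduced from these works, so we do not claim Theorem \ref{thm:main}(a) as new. The space-time problem underlies the results of \cite{AH2,Huang} on local statistics for regular boundary data. See \cite{MM} for a numerical method and a list of solved cases. The characterization in Theorem \ref{thm:main}(b) involves a single time only, and our proof does not use the space-time problem.

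Equilibrium problems beyond low temperature were known for the external source model with two source eigenvalues, which includes the case $p=1$, $q=2$. Bleher, Delvaux and Kuijlaars \cite{BDK} treat the symmetric case with a constrained measure on the imaginary axis. Mart\'inez-Finkelshtein and Silva \cite{MFS} treat the non-symmetric case with critical vectors of measures in the complex plane. Our problem stays on the real line and covers all $p$ and $q$.

\subsection{About the proofs}

We do not use Riemann--Hilbert analysis. The density of the positions contains two Harish-Chandra--Itzykson--Zuber (HCIZ) integrals. We show that their logarithmic derivatives are close to the largest eigenvalues of certain Gaudin Hamiltonians \cite{Gaudin}, and we compute these eigenvalues with product states. The factors of the product states are the vectors $\phi$ and $\psi$. Integration by parts then gives an equation for $\mu^*$, and this equation satisfies a comparison principle in the convex order.

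Several ingredients are borrowed. Critical measures were introduced in \cite{MFR}, and convexity in terms of quantile functions is the displacement convexity of \cite{McCann}. The first order system \eqref{eq:KZ} is a form of the Knizhnik--Zamolodchikov equations, whose link with spherical functions goes back to Matsuo \cite{Matsuo} and Cherednik. It was used for asymptotics at fixed $n$ in \cite{RdJ}. The treatment of mean field systems by a quantum de Finetti theorem follows \cite{RW}.

\subsection{Outline of the rest of the paper}

Section \ref{sec:eq} contains the properties of the equilibrium problems and the comparison principle. Section \ref{sec:hciz} treats the HCIZ integral. The three theorems are proved in Sections \ref{sec:main}, \ref{sec:crit} and \ref{sec:counter}.

From now on we divide all positions by $\sqrt\theta$. This replaces $\theta$ by $1$ in \eqref{eq:energy} and \eqref{eq:DK}, and gives
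\[ c(e)=\sum_k\hat a_k\phi_k^2+\sum_l\hat b_l\psi_l^2,\qquad \hat a_k=\frac{(1-t)a_k}{\sqrt\theta},\quad \hat b_l=\frac{tb_l}{\sqrt\theta}. \]
We write $U^\mu(x)=\int\log\frac1{|x-y|}\,d\mu(y)$ and $F_\mu(z)=\int\frac{d\mu(y)}{z-y}$. On the support of $\mu$, $\Re F_\mu$ denotes the principal value. Quantile functions are taken to be left-continuous.

\section{Properties of the equilibrium measures}\label{sec:eq}

\subsection{Critical measures}

Let $\cT$ be the space of $C^1$ functions on $\R$ with bounded derivative, and let $\cT_+$ consist of the non-decreasing ones. Put $g[x,x']=(g(x)-g(x'))/(x-x')$ and $g[x,x]=g'(x)$.

For a probability measure $\mu$ with finite second moment, let $\cA(\mu)$ be the set of probability measures $\Lambda$ on $\R\times\cG$ with first marginal $\mu$ and with $\int\phi_k^2\,d\Lambda=\sn_k$, $\int\psi_l^2\,d\Lambda=\sm_l$. This set is non-empty and weakly compact. For $g\in\cT$ we define
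\begin{equation}\label{eq:P}
P_g(\Lambda)=\iint A(e,e')\,g[x,x']\,d\Lambda(x,e)\,d\Lambda(x',e')-\int(x-c(e))\,g(x)\,d\Lambda(x,e).
\end{equation}
This is the rate at which the energy decreases under the motion $x\mapsto x+\eps g(x)$. We call $\Lambda$ \emph{critical} if $P_g(\Lambda)=0$ for all $g\in\cT$. We call $\mu$ a \emph{supersolution} if $P_g(\Lambda)\le0$ for all $g\in\cT_+$ and all $\Lambda\in\cA(\mu)$.

Every non-zero finite positive measure $\omega$ on $\cG$ satisfies
\begin{equation}\label{eq:pos}
\iint A\,d\omega\,d\omega\ge\frac12\tr\Big[\Big(\int\phi\phi^T d\omega\Big)^2\Big]>0 .
\end{equation}
Take $g(x)=\eps\arctan((x-x_0)/\eps)$ in \eqref{eq:P} and let $\eps\to0$. By \eqref{eq:pos}, supersolutions and first marginals of critical measures have no atoms.

\begin{lemma}\label{lem:exist}
The functional $\cE_\gamma$ has a unique minimizer in $\cQ$. A function $x\in\cQ$ is the minimizer if and only if the image of Lebesgue measure under $(x,\gamma)$ is critical.
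\end{lemma}

\begin{proof}
We have $0\le A\le1$ and $\log\frac1{|u-u'|}\ge-|u|-|u'|$. Hence $\cE_\gamma$ is coercive in $L^2$, and it is lower semicontinuous by Fatou's lemma. It is strictly convex on the closed convex set $\cQ$, and finite at $x(s)=s$. So there is a unique minimizer $x$. By \eqref{eq:pos} it is not constant on any interval. For $g\in\cT$ and small $|\eps|$ we have $x+\eps g(x)\in\cQ$, and differentiation at $\eps=0$ gives criticality.

Conversely, assume criticality and let $y\in\cQ$. The law of $x$ has no atoms, so $y=g\circ x$ with $g$ non-decreasing. By truncation and mollification there are $g_j\in\cT_+$ with $g_j\circ x\to y$ in $L^2$ and almost everywhere. Fatou's lemma and the choice $g=\id$ give
\[ \iint A\,\frac{y(s)-y(s')}{x(s)-x(s')}\le\int(x-c)y,\qquad \iint A=\int(x-c)x . \]
With $-\log u\ge1-u$ we obtain $\cE_\gamma(y)\ge\cE_\gamma(x)+\frac12\|y-x\|_2^2$.
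\end{proof}

\begin{lemma}\label{lem:stab}
Let $x=x_\gamma$, let $J(s)$ be intervals containing $x(s)$, and let $h(s,\cdot)$ be $\eta$-Lipschitz on $J(s)$. Suppose that $y$ minimizes $\cE_\gamma(y)+\int h(s,y(s))\,ds$, with a finite value, among the $y\in\cQ$ with $y(s)\in J(s)$. Then $\|y-x\|_\infty\le\eta$. In particular, if the centers change by at most $\eta$, then so does the minimizer.
\end{lemma}

\begin{proof}
Put $d=(y-x-\eta)_+$. The functions $y-d=\min(y,x+\eta)$ and $x+d=\max(x,y-\eta)$ lie in $\cQ$, and the first takes values in $J(s)$. Their increments over any interval lie between those of $x$ and $y$ and have the same sum. By convexity of $-\log$ and a direct computation of the quadratic terms,
\[ \cE_\gamma(y-d)+\cE_\gamma(x+d)\le\cE_\gamma(y)+\cE_\gamma(x)-\eta\int d . \]
Minimality of $y$ gives $\cE_\gamma(y)\le\cE_\gamma(y-d)+\eta\int d$. Hence $\cE_\gamma(x+d)\le\cE_\gamma(x)$, and so $d=0$. The bound $y\ge x-\eta$ follows in the same way. For the last statement take $h$ affine and $J(s)=\R$.
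\end{proof}

For a vector of measures indexed by the edges of $G$ we put
\[ \sigma_k=\sum_{i:\,k(i)=k}\mu_i,\qquad \tau_l=\sum_{i:\,l(i)=l}\mu_i . \]
Then $2\sum_jA_{ij}\mu_j=\sigma_{k(i)}+\tau_{l(i)}$.

\begin{lemma}\label{lem:reg}
If the ordered minimizer is separated, then each $\mu_i$ is supported on an interval $[\alpha_i,\beta_i]$ and has a density as in Theorem \ref{thm:crit}(c). Moreover
\begin{equation}\label{eq:EL}
2\sum_jA_{ij}\,\Re F_{\mu_j}(x)=x-c_i,\qquad x\in[\alpha_i,\beta_i].
\end{equation}
\end{lemma}

\begin{proof}
We argue as in \cite[Section 3.1]{DK}. Take a closed interval that contains $\supp\mu_i$ in its interior and misses the other supports. On this interval $\mu_i$ is the equilibrium measure of mass $t_i$ in the field $\frac12(x-c_i)^2+2\sum_{j\ne i}A_{ij}U^{\mu_j}(x)$. The field is real analytic and its second derivative is at least $1$. For such a field the support is a compact interval \cite[Theorem IV.1.10]{ST}, and the density is analytic inside \cite{DKM}, positive inside, and has square root zeros at the ends \cite[Lemma 3.5]{CK}. Equation \eqref{eq:EL} is the derivative of the variational equality.
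\end{proof}

\subsection{The comparison principle}

We use the following form of Strassen's theorem, see \cite{Strassen} and \cite[Sections 3.A and 4.A]{SS}. Let $X,Y$ be integrable random variables with quantile functions $Q_X,Q_Y$. If $\int_0^sQ_X\le\int_0^sQ_Y$ for all $s$, there is a coupling with $\Ex[X\mid Y]\le Y$. If $\int_s^1Q_X\ge\int_s^1Q_Y$ for all $s$, there is a coupling with $\Ex[X\mid Y]\ge Y$. When the means are equal, the latter inequalities say that $X$ dominates $Y$ in the convex order.

\begin{proposition}\label{prop:comp}
If $\Lambda\in\cA(\nu)$ is critical and $\mu$ is a supersolution, then $\nu\preceq\mu$.
\end{proposition}

\begin{proof}
The total force on the particles to the right of $\xi$ is
\[ \Pi_\Lambda(\xi)=\iint_{x>\xi>x'}\frac{2A(e,e')}{x-x'}\,d\Lambda\,d\Lambda-\int_{x>\xi}(x-c(e))\,d\Lambda . \]
Let $g\in\cT_+$ vanish near $-\infty$ and be constant near $+\infty$. Since there are no atoms, Fubini's theorem gives $P_g(\Lambda)=\int g'(\xi)\Pi_\Lambda(\xi)\,d\xi$. Hence $\Pi_\Lambda=0$ almost everywhere. Likewise $\Pi_{\Lambda'}\le0$ almost everywhere for $\Lambda'\in\cA(\mu)$. By Fatou's lemma $\Pi_{\Lambda'}$ is lower semicontinuous, so
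\begin{equation}\label{eq:Pi}
\Pi_{\Lambda'}(\xi)\le0\qquad\text{for all }\xi\in\R\text{ and }\Lambda'\in\cA(\mu).
\end{equation}

The choices $g=\pm1$ show that $\mu$ and $\nu$ have the same mean. Let $Q_\mu,Q_\nu$ be their quantile functions and put $D(s)=\int_s^1(Q_\nu-Q_\mu)$. Then $D(0)=D(1)=0$, and we must show that $D\le0$. Suppose that $\max D=2\delta>0$.

For $\eta\in(0,\delta)$ let $s_\eta$ maximize $D(s)-\eta(1-s)$. Then $D(s_\eta)>\delta$, so $0<s_\eta<1$, and
\begin{equation}\label{eq:major}
\int_{s_\eta}^s(Q_\nu-Q_\mu-\eta)\ge0\quad(s>s_\eta),\qquad
\int_s^{s_\eta}(Q_\nu-Q_\mu-\eta)\le0\quad(s<s_\eta).
\end{equation}
Put $\xi_\eta=Q_\mu(s_\eta)+\eta$. From \eqref{eq:major} we get $Q_\nu(s_\eta)\le\xi_\eta\le Q_\nu(s_\eta+)$. Thus
\[ \nu((-\infty,\xi_\eta))=s_\eta=\mu((-\infty,\xi_\eta-\eta)). \]
Adding the inequalities that express the maximality of $s_\eta$ and $s_{\eta'}$ gives $(\eta'-\eta)(s_{\eta'}-s_\eta)\ge0$. So $\xi_{\eta'}-\xi_\eta\ge\eta'-\eta$ for $\eta'>\eta$, and the points $\xi_\eta$ do not form a null set. We can therefore fix $\eta$ such that $\xi=\xi_\eta$ satisfies $\Pi_\Lambda(\xi)=0$.

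Let $(Y,e)$ have law $\Lambda$. By \eqref{eq:major} we may apply Strassen's theorem on each of the events $\{Y>\xi\}$ and $\{Y<\xi\}$. We obtain $X$ with law $\mu$ such that $X>\xi-\eta$ exactly when $Y>\xi$, and
\[ \Ex[X+\eta\mid Y]\le Y\quad\text{on }\{Y>\xi\},\qquad \Ex[X+\eta\mid Y]\ge Y\quad\text{on }\{Y<\xi\}. \]
We take $X$ conditionally independent of $e$ given $Y$. The law $\Lambda'$ of $(X,e)$ belongs to $\cA(\mu)$. For an independent copy $(X',Y',e')$, Jensen's inequality gives
\[ \Ex\Big[\frac1{X-X'}\,\Big|\,Y,Y',e,e'\Big]\ge\frac1{Y-Y'}\qquad\text{on }\{Y>\xi>Y'\}. \]
Hence $\Pi_{\Lambda'}(\xi-\eta)\ge\Pi_\Lambda(\xi)+D(s_\eta)>0$, which contradicts \eqref{eq:Pi}.
\end{proof}

\section{Derivatives of the HCIZ integral}\label{sec:hciz}

For $x,y\in\R^n$ the HCIZ integral is
\[ \cB(x,y)=\int_{U(n)}e^{\tr(\diag(x)U\diag(y)U^*)}\,dU=C_n\frac{\det(e^{x_iy_j})}{\Delta(x)\Delta(y)}, \]
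where $\Delta(x)=\prod_{i<j}(x_i-x_j)$. Let $\mathbf b\in\R^n$ be the non-increasing vector with $m_l$ entries equal to $\hat b_l$, and define $\mathbf a$ similarly. Let $B=\diag(\hat b_1,\dots,\hat b_q)$. For a probability measure $\lambda$ on $\R\times S_q$ with compact support put
\[ H_g(\lambda)=\int g(x)\ip{\psi}{B\psi}\,d\lambda-\frac12\iint g[x,x']\big(1-\ip{\psi}{\psi'}^2\big)\,d\lambda\,d\lambda . \]
Let $h^b_g(\mu)$ be the maximum of $H_g(\lambda)$ over all $\lambda$ with first marginal $\mu$ and $\int\psi_l^2\,d\lambda=\sm_l$. Define $h^a_g(\mu)$ in the same way from the starting points.

\begin{proposition}\label{prop:hciz}
Let $x=x^{(n)}\in[-R,R]^n$ have distinct entries, and suppose that $\frac1n\sum_i\delta_{x_i}\to\mu$. Let $g\in\cT_+$ and $v_i=g(x_i)$. Then
\[ \lim_{n\to\infty}\frac1{n^2}\sum_i v_i\frac{\partial}{\partial x_i}\log\cB(x,n\mathbf b)=h^b_g(\mu). \]
\end{proposition}

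For the proof we consider the symmetric operator
\[ M(x)=n\sum_iv_iB^{(i)}-\sum_{i<j}\frac{v_i-v_j}{x_i-x_j}(1-s_{ij}) \]
on $(\C^q)^{\otimes n}$. Here $B^{(i)}$ is $B$ acting on the $i$th factor, and $s_{ij}$ exchanges the factors $i$ and $j$. The standard basis is indexed by words $w\in\{1,\dots,q\}^n$, and the off-diagonal entries of $M(x)$ are non-negative. Let $V_m$ be spanned by the words in which each letter $l$ occurs $m_l$ times. This subspace is invariant. Let $\kappa_m(x)$ be the largest eigenvalue of $M(x)$ on $V_m$. Proposition \ref{prop:hciz} follows from the next two lemmas.

\subsection{Reduction to an eigenvalue}

\begin{lemma}
We have $\partial_v\log\cB(x,n\mathbf b)=\kappa_m(x)+O(n^{3/2}\sqrt{\log n})$.
\end{lemma}

\begin{proof}
Let $K(x,y)$ be the Dunkl kernel of the symmetric group with multiplicity $1$. We use the following facts from \cite{Ros1,Ros2}. The kernel satisfies $K(\pi x,\pi y)=K(x,y)$ for permutations $\pi$, and
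\[ \partial_{x_i}K(x,y)+\sum_{j\ne i}\frac{K(x,y)-K(s_{ij}x,y)}{x_i-x_j}=y_iK(x,y). \]
The average of $K(x,\pi y)$ over $\pi$ is $\cB(x,y)$. Finally, $K(\cdot,y)$ is the Laplace transform of a probability measure on the ball of radius $|y|$. Thus $\log K(\cdot,y)$ is convex, and its gradient has norm at most $|y|$.

For the words $w$ of $V_m$ put $K_w(x)=K(x,n\hat b_w)$, where $\hat b_w=(\hat b_{w_1},\dots,\hat b_{w_n})$. The vector $\mathbf K=(K_w)$ satisfies
\begin{equation}\label{eq:KZ}
\partial_v\mathbf K(x)=M(x)\mathbf K(x).
\end{equation}
The same identity in the direction $x$ instead of $v$ gives
\[ \sum_{i<j}\frac{K_{s_{ij}w}(x)}{K_w(x)}=\binom n2+\ip{x}{\nabla\log K_w(x)}-n\ip{x}{\hat b_w}\le Cn^2 \]
whenever the entries of $x$ are bounded. Any two words of $V_m$ differ by at most $n$ transpositions. Therefore
\begin{equation}\label{eq:harnack}
|\log K_w(x)-\log K_{w'}(x)|\le Cn\log n .
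\end{equation}

Keep $v$ fixed and put $f_w(\eps)=\log K_w(x+\eps v)$ for small $|\eps|$. The coefficients of $M(x+\eps v)$ are $g[x_i,x_j]/(1+\eps g[x_i,x_j])\ge0$. So $\kappa_m(x+\eps v)=\kappa_m(x)+O(|\eps| n^2)$, and this eigenvalue has a non-negative eigenvector. Pairing \eqref{eq:KZ} with that eigenvector gives
\[ \min_wf_w'(\eps)\le\kappa_m(x+\eps v)\le\max_wf_w'(\eps). \]
By convexity and \eqref{eq:harnack}, for all $w,w'$ and small $\eps>0$,
\[ f_{w'}'(-\eps)-\frac{2Cn\log n}{\eps}\le f_w'(0)\le f_{w'}'(\eps)+\frac{2Cn\log n}{\eps}. \]
With $\eps=\sqrt{(\log n)/n}$ we get $f_w'(0)=\kappa_m(x)+O(n^{3/2}\sqrt{\log n})$ uniformly in $w$. The derivative $\partial_v\log\cB$ is a weighted average of the numbers $f_w'(0)$.
\end{proof}

\subsection{The mean field limit}

\begin{lemma}
We have $n^{-2}\kappa_m(x)\to h^b_g(\mu)$.
\end{lemma}

\begin{proof}
\emph{Dependence on $m$.} We first show that
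\begin{equation}\label{eq:sector}
|\kappa_m-\kappa_{m'}|\le Cn\sum_l|m_l-m_l'| .
\end{equation}
Given a word $w$ of $V_m$, let $M_w$ act on functions on the symmetric group by
\[ (M_wf)(\pi)=n\ip{v}{\pi\hat b_w}f(\pi)-\sum_{i<j}g[x_i,x_j]\big(f(\pi)-f(s_{ij}\pi)\big). \]
It commutes with right translations by the stabilizer of $w$, and on the invariant functions it is a copy of $M|_{V_m}$. Averaging a non-negative top eigenvector over the stabilizer shows that the largest eigenvalue of $M_w$ is $\kappa_m$. Choose a word $w'$ of $V_{m'}$ that differs from $w$ in at most $\sum_l|m_l-m'_l|$ places. Then $M_w-M_{w'}$ is diagonal, and its norm is bounded by the right side of \eqref{eq:sector}.

\emph{Lower bound.} Let $\lambda$ attain $h^b_g(\mu)$. Choose $\psi^1,\dots,\psi^n\in S_q$ with $\frac1n\sum_i\delta_{(x_i,\psi^i)}\to\lambda$, and put $\Psi=\psi^1\otimes\dots\otimes\psi^n$. Since $\ip{\Psi}{s_{ij}\Psi}=\ip{\psi^i}{\psi^j}^2$, we have $n^{-2}\ip{\Psi}{M\Psi}\to H_g(\lambda)$. The squared entries of $\Psi$ form a product measure on words. By Chebyshev's inequality, $\Psi$ is within $o(1)$ of the sum of the spaces $V_{m'}$ with $|m'-m|=o(n)$. As $\|M\|=O(n^2)$, \eqref{eq:sector} gives $\liminf n^{-2}\kappa_m\ge H_g(\lambda)$.

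\emph{Upper bound.} We use the finite quantum de Finetti theorem \cite[Theorem II.7]{CKMR}. It states that the two-site marginal of a permutation invariant density matrix on $(\C^d)^{\otimes n}$ is within trace distance $4d^2/n$ of a mixture of states $\varrho\otimes\varrho$.

Fix $\eps>0$. Cover $[-R,R]$ by disjoint short intervals $J_1,\dots,J_r$ whose endpoints are not atoms of $\mu$, and pick $z_\alpha\in J_\alpha$. Replace the arguments of $g(\cdot)$ and $g[\cdot,\cdot]$ by the corresponding points $z_\alpha$. If the intervals are short enough, this changes $n^{-2}M$ and $H_g$ by at most $\eps$.

Take a unit top eigenvector of $M$ in $V_m$. Tensor the $i$th site with the basis vector of $\C^r$ that labels the interval containing $x_i$, and average the resulting state over all permutations of the sites. Along a subsequence that realizes $\limsup n^{-2}\kappa_m$, the two-site marginal converges to a mixture $\int\varrho\otimes\varrho\,d\Theta(\varrho)$, where $\varrho$ runs over states on $\C^r\otimes\C^q$. Let $\varrho_1,\dots,\varrho_r$ be the diagonal $q\times q$ blocks of $\varrho$. Then $\limsup n^{-2}\kappa_m-\eps$ is at most the $\Theta$-average of
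\begin{equation}\label{eq:mf}
\sum_\alpha g(z_\alpha)\tr(B\varrho_\alpha)-\frac12\sum_{\alpha,\beta}g[z_\alpha,z_\beta]\big(\tr\varrho_\alpha\tr\varrho_\beta-\tr(\varrho_\alpha\varrho_\beta)\big).
\end{equation}

The number of sites with label $\alpha$ is deterministic, and so is the number with letter $l$. Hence $\tr\varrho_\alpha$ has mean $\mu(J_\alpha)$ and variance zero under $\Theta$, and $\sum_\alpha(\varrho_\alpha)_{ll}$ has mean $\sm_l$ and variance zero. For $\Theta$-almost every $\varrho$ we can thus write $\varrho_\alpha=\mu(J_\alpha)\int\psi\psi^*\,d\omega_\alpha(\psi)$, with a probability measure $\omega_\alpha$ on the unit vectors of $\C^q$. Replacing the entries of each $\psi$ by their moduli preserves the diagonals and does not decrease \eqref{eq:mf}. The measure $\sum_\alpha\mu|_{J_\alpha}\otimes\omega_\alpha$ then competes in the definition of $h^b_g(\mu)$. So \eqref{eq:mf} is at most $h^b_g(\mu)+\eps$, and we let $\eps\to0$.
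\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{An equation for the limit}

By the Karlin--McGregor formula \cite{KM}, the rescaled positions at time $t$ have the density
\begin{equation}\label{eq:density}
p_n(x)=Z_n^{-1}\Delta(x)^2e^{-n|x|^2/2}\,\cB(x,n\mathbf a)\,\cB(x,n\mathbf b).
\end{equation}
Consider a Hermitian matrix $X$ and a unitary matrix $U$ with joint density proportional to $\exp(-\frac n2\tr X^2+n\tr(XY))$, where $Y=\diag(\mathbf a)+U\diag(\mathbf b)U^*$. The eigenvalues of $X$ have density \eqref{eq:density}, and
\begin{equation}\label{eq:matrix}
X=Y+\text{an independent GUE matrix}.
\end{equation}
So $\max_i|x_i|$ is bounded in $L^2$, and it is at most a constant $R$ with probability tending to one.

For $\mu$ with compact support and $g\in\cT_+$ put
\begin{equation}\label{eq:D}
\cD_g(\mu)=\max_{\Lambda\in\cA(\mu)}P_g(\Lambda)=\iint g[x,x']\,d\mu\,d\mu-\int xg(x)\,d\mu+h^a_g(\mu)+h^b_g(\mu).
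\end{equation}
The second equality holds because $\phi$ and $\psi$ can be chosen independently given $x$. By Proposition \ref{prop:hciz}, $\cD_g(\mu)$ is additive in $g\in\cT_+$.

Let $g\in\cT_+$ be bounded, and put
\[ D_n(x)=\frac1{n^2}\sum_i\big(g'(x_i)+g(x_i)\,\partial_{x_i}\log p_n(x)\big). \]
Then $|D_n|\le C(1+\max_i|x_i|)$. By Proposition \ref{prop:hciz}, $D_n(x)\to\cD_g(\mu)$ along every bounded sequence of configurations of distinct points whose empirical measures tend to $\mu$. For real $f\in C_c^\infty(\R)$, integration by parts gives
\[ \Ex\big[e^{\mathrm i\int f\,dL_n}D_n\big]=O(n^{-2}). \]
Let $L$ be the limit in law of a subsequence of $L_n$. Then $\Ex[e^{\mathrm i\int f\,dL}\cD_g(L)]=0$ for all $f$, and so $\cD_g(L)=0$ almost surely. The measure $L$ lives on $[-R,R]$, and $\cD_g(L)$ is continuous in $g\in C^1[-R,R]$. Using countably many $g$, we find that $L$ almost surely solves
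\begin{equation}\label{eq:bellman}
\cD_g(\mu)=0\qquad\text{for all }g\in\cT_+ .
\end{equation}

\subsection{Conclusion of the proof}

Let $\mu$ be a solution of \eqref{eq:bellman} with compact support. It is a supersolution. Let $\Lambda\in\cA(\mu)$ maximize $P_\id$. If $0\le g'\le1$, then $P_g(\Lambda)$ and $P_{\id-g}(\Lambda)$ are non-positive and have sum zero, so both vanish. Such functions $g$ span $\cT$. Hence $\Lambda$ is critical.

By Proposition \ref{prop:comp}, any two solutions of \eqref{eq:bellman} dominate each other. So there is exactly one solution $\mu^*$, and part (a) follows. Lemma \ref{lem:exist} and Proposition \ref{prop:comp} give $\mu_\gamma\preceq\mu^*$ for every admissible $\gamma$.

Next let $\Lambda\in\cA(\mu^*)$ be any critical measure. It maximizes $P_\id$, so its $(x,\psi)$-marginal $\lambda$ maximizes
\[ H_\id(\lambda)=\int x\ip{\psi}{B\psi}\,d\lambda+\tfrac12\tr(\Gamma_\lambda^2)-\tfrac12,\qquad \Gamma_\lambda=\int\psi\psi^Td\lambda . \]
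This functional is convex. Therefore $\lambda$ also maximizes its linearization $\lambda'\mapsto\int\ip{\psi}{(xB+\Gamma_\lambda)\psi}\,d\lambda'$ under the same constraints. The maximum of the linearization is a concave function of the masses $(\sm_l)$ on the simplex, and it has a supergradient at our interior point. So there is a matrix $W$, which differs from $\Gamma_\lambda$ only on the diagonal, such that $\lambda$ maximizes $\int\ip{\psi}{(xB+W)\psi}\,d\lambda'$ among all $\lambda'$ with first marginal $\mu^*$. The off-diagonal entries of $W$ are non-negative. It follows that $\psi$ is a top eigenvector of $xB+W$, $\lambda$-almost everywhere. The same argument applies to $\phi$. With Lemma \ref{lem:exist} this proves part (c).

Split $W$ into irreducible blocks. By the Perron--Frobenius theorem, the top eigenvalue of each block of $xB+W$ is simple, and hence real analytic in $x$. Different blocks give different slopes at $+\infty$ and at $-\infty$, since the $\hat b_l$ are distinct. So the top eigenvalue of $xB+W$ is simple for all but finitely many $x$. As $\mu^*$ has no atoms, $\Lambda$ is carried by the graph of a function $e(x)$. Let $Q$ be the quantile function of $\mu^*$ and put $\gamma=e\circ Q$. This path is admissible, and $x_\gamma=Q$ by Lemma \ref{lem:exist}. Finally, two measures that are comparable in the convex order and have the same second moment are equal. This proves part (b). \qed

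\medskip
We record a consequence for later use.

\begin{lemma}\label{lem:verify}
Let $\mu$ have compact support and let $\Lambda\in\cA(\mu)$ be critical. If $\cD_\id(\mu)\le0$, then $\mu=\mu^*$.
\end{lemma}

\begin{proof}
We have $\cD_g(\mu)\ge P_g(\Lambda)=0$ for $g\in\cT_+$. If $0\le g'\le1$, additivity gives $\cD_g(\mu)+\cD_{\id-g}(\mu)\le0$. So $\mu$ solves \eqref{eq:bellman}.
\end{proof}

\subsection{Proof of Corollary \ref{cor:general}}

Lemmas \ref{lem:exist} and \ref{lem:stab} and Proposition \ref{prop:comp} hold in the general setting with the same proofs. Cut the line into cells of length at most $\delta$ whose endpoints are not atoms of $\nu_0$ or $\nu_1$, and move each starting and ending point to the middle of its cell. Theorem \ref{thm:main} applies to the new system. Cells of limiting mass zero do no harm, since positivity of the masses was used only for the supergradient, and the corresponding coordinates vanish and can be omitted there.

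Let $Q_\delta$ be the quantile function of the limit for the new system. Non-intersecting bridges are stochastically increasing in their endpoints \cite{CH}. Hence $Q_\delta$ converges uniformly to some $Q$ as $\delta\to0$, and $L_n$ converges in probability to the law $\mu^*$ of $Q$.

An optimal path for the new system can be viewed as an admissible path $\gamma$ for the original one, with values that are constant on the cells. This keeps the interaction and changes the centers by $O(\delta)$. By Lemma \ref{lem:stab}, $\|x_\gamma-Q_\delta\|_\infty=O(\delta)$. So every upper bound for the measures $\mu_\gamma$ dominates $\mu^*$.

Conversely, write $\Lambda\in\cA(\mu^*)$ as the law of $(Q(s),\phi,\psi)$ with $s$ uniform. Replace $Q$ by $Q_\delta$, and replace $\phi$ and $\psi$ by the vectors of their $L^2$ norms on the cells. By the Cauchy--Schwarz inequality this does not decrease $A$. The resulting measure $\Lambda_\delta$ satisfies $P_g(\Lambda)\le P_g(\Lambda_\delta)+o(1)\le o(1)$ for $g\in\cT_+$. Thus $\mu^*$ is a supersolution, and it dominates every $\mu_\gamma$ by Proposition \ref{prop:comp}. \qed

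\section{Proof of Theorem \ref{thm:crit}}\label{sec:crit}

\subsection{A separated minimizer gives the limit}

The next lemma gives a condition under which coordinate vectors are optimal.

\begin{lemma}\label{lem:pure}
Let $\mu=\tau_1+\dots+\tau_q$ have compact support and no atoms, with $\tau_l$ of mass $\sm_l$. Suppose that for each $l<q$ there are points with $\max\supp\tau_{l+1}<\xi_l^-<\xi_l^+<\min\supp\tau_l$ and
\begin{equation}\label{eq:lines}
\hat b_{l+1}+F_{\tau_{l+1}}(\xi_l^-)<\hat b_l+F_{\tau_l}(\xi_l^+).
\end{equation}
Then $h^b_\id(\mu)\le\sum_l\hat b_l\int x\,d\tau_l-\sum_{l<l'}\sm_l\sm_{l'}$.
\end{lemma}

\begin{proof}
Choose a decreasing vector $x=(x^1,\dots,x^q)$, where $x^l$ consists of $m_l$ distinct points of $\supp\tau_l$ and $\frac1n\sum_i\delta_{x^l_i}\to\tau_l$. Let $y=(y^1,\dots,y^q)$ be strictly decreasing. Take $q$ independent families of non-intersecting bridges on $[0,1]$ with variance $1/n$, the $l$th going from $x^l$ to $y^l$. By \cite{KM}, they avoid each other with probability $\det(e^{nx_iy_j})/\prod_l\det(e^{nx^l_iy^l_j})$. As $y\to\mathbf b$, this ratio tends to
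\[ Z(x)=C\,\cB(x,n\mathbf b)\,e^{-n\ip{x}{\mathbf b}}\,\frac{\Delta(x)}{\prod_l\Delta(x^l)}, \]
with $C$ independent of $x$. So $Z\le1$ on decreasing vectors, and $Z(x)$ is at least the probability that the limiting families are disjoint. We claim that this probability tends to one.

At time $u$, the $l$th limiting family consists of the eigenvalues of $(1-u)\diag(x^l)+u\hat b_lI+W_l(u)$. Here $W_l$ is a Hermitian Brownian bridge whose entries have variance $u(1-u)/n$. We use the following fact from \cite{Biane,CDFF}. Add a GUE matrix, with limiting semicircle law of variance $\varsigma$, to a deterministic Hermitian matrix whose spectrum lies in $\supp\nu$ and has limiting distribution $\nu$. Then the largest eigenvalue is at most $\zeta+\varsigma F_\nu(\zeta)+o(1)$ in probability, for every $\zeta>\max\supp\nu$.

We apply this with $\varsigma=\sm_lu(1-u)$ and $\zeta=(1-u)\xi$. For $\xi>\max\supp\tau_l$ and fixed $u$, the $l$th family lies below
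\[ (1-u)\xi+u\big(\hat b_l+F_{\tau_l}(\xi)\big)+o(1). \]
By symmetry it lies above this expression if $\xi<\min\supp\tau_l$. These bounds are uniform in $u$. Indeed, by L\'evy's maximal inequality and the convergence of the norm of a GUE matrix, $W_l$ oscillates by at most $\eps$ in norm on each cell of a fine fixed grid, with probability tending to one. By \eqref{eq:lines}, the line through $\xi_l^-$ that bounds family $l+1$ stays strictly below the line through $\xi_l^+$ that bounds family $l$. The claim follows, and $Z(x)\to1$.

The function $r\mapsto\log\cB(rx,n\mathbf b)$ is convex. Since $Z(rx)\le1$, its derivative at $1$ is at most
\[ n\ip{x}{\mathbf b}-\frac{\log r}{r-1}\sum_{l<l'}m_lm_{l'}-\frac{\log Z(x)}{r-1} \]
for every $r>1$. Divide by $n^2$, apply Proposition \ref{prop:hciz}, and let $r\downarrow1$.
\end{proof}

\begin{proposition}\label{prop:sep}
If the ordered minimizer is separated, then $\mu^*=\mu_1+\dots+\mu_N$.
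\end{proposition}

\begin{proof}
Consider a horizontal step from the edge $i=(k,l)$ to the edge $i+1=(k,l+1)$. Then $\alpha_i=\min\supp\tau_l$ and $\beta_{i+1}=\max\supp\tau_{l+1}$. Put
\begin{equation}\label{eq:f}
f_0(z)=z-\hat a_k-F_{\sigma_k}(z),\qquad f_1(z)=\hat b_l+F_{\tau_l}(z),\qquad f_2(z)=\hat b_{l+1}+F_{\tau_{l+1}}(z).
\end{equation}
By Lemma \ref{lem:reg} these functions are continuous on $[\beta_{i+1},\alpha_i]$, and $f_0$ is strictly increasing there. So \eqref{eq:EL} gives
\[ f_2(\beta_{i+1})=f_0(\beta_{i+1})<f_0(\alpha_i)=f_1(\alpha_i). \]
Hence \eqref{eq:lines} holds with $\xi_l^-$ close to $\beta_{i+1}$ and $\xi_l^+$ close to $\alpha_i$. The vertical steps give the same conditions for the measures $\sigma_k$ and the points $\hat a_k$.

Let $\mu=\sum_i\mu_i$, and let $\Lambda=\sum_i\mu_i\otimes\delta_{(k(i),l(i))}$. This measure is critical by Lemma \ref{lem:exist}. The bound in Lemma \ref{lem:pure} is the value of $H_\id$ at the $(x,\psi)$-marginal of $\Lambda$, and similarly for $h^a_\id$. So \eqref{eq:D} gives $\cD_\id(\mu)\le P_\id(\Lambda)=0$, and Lemma \ref{lem:verify} applies.
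\end{proof}

\subsection{Existence of a single threshold}

Let $x_T$ be the minimizer for $\gamma_G$ at temperature $T$, and let $Q_T$ be the quantile function of $\mu^*$, both in rescaled units. The rescaled centers are proportional to $T^{-1/2}$. By Lemma \ref{lem:stab}, $x_T$ depends continuously on $T\in(0,\infty]$ in the supremum norm, where $T=\infty$ means that all centers vanish.

So the set of finite $T$ for which the ordered minimizer is separated is open. It contains all small $T$, because the unconstrained minimizer is then ordered with disjoint supports \cite[Theorem 2.10]{DK}. It contains no large $T$. Indeed, comparison with the constant path gives $\int Q_T^2\ge1$, while criticality gives $\int x_\infty^2=\sum_{i,j}A_{ij}t_it_j<1$. Thus $x_T\ne Q_T$ for large $T$, and Proposition \ref{prop:sep} excludes separation.

We define $\Tc$ as the smallest $T$ at which the ordered minimizer is not separated. For $T<\Tc$ we have $x_T=Q_T$ by Proposition \ref{prop:sep}, and part (c) follows from Lemma \ref{lem:reg}. For these $T$, the law of $(x_T(s),e)$ satisfies $P_\id\le0$ for every joint law of a uniform $s$ and an edge $e$ with the prescribed masses. This inequality passes to the limit $T\uparrow\Tc$. By Lemma \ref{lem:verify}, $x_T=Q_T$ also holds at $T=\Tc$.

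We now use the gap monotonicity of Aggarwal and Huang \cite[Proposition 5.1]{AH1}. It concerns two systems of $n$ non-intersecting bridges with the same variance. If all gaps between consecutive starting points and between consecutive ending points are at least as large in the second system, then there is a coupling in which the same holds for the gaps at all times. Dividing our paths by $\sqrt T$ fixes the variance and scales the endpoints by $T^{-1/2}$. Letting $n\to\infty$, we get
\begin{equation}\label{eq:gap}
Q_T(s)-Q_T(s')\le Q_{T'}(s)-Q_{T'}(s'),\qquad s'<s,\quad T'<T.
\end{equation}

The gaps in the support of $\mu^*$ correspond to the jumps of $Q_T$. For $T<\Tc$ these are at the $N-1$ points where $\gamma_G$ changes its value. By \eqref{eq:gap}, no new jump appears as $T$ increases. At least one jump is absent at $\Tc$, and it stays absent for all larger $T$. For such $T$ the ordered minimizer is not separated, by Proposition \ref{prop:sep}. This proves part (a).

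\subsection{Touching intervals}

Suppose that $T\ge\Tc$ and $x_T=Q_T$. Then each $\mu_i$ is the restriction of $\mu^*$ to an interval $[\alpha_i,\beta_i]$, which is its support. By \eqref{eq:matrix} and \cite{Pastur}, $\mu^*$ is the free convolution of some measure with a semicircle law. It therefore has a H\"older continuous density $\rho$ \cite{Biane}. Criticality, tested with functions supported in $(\alpha_i,\beta_i)$, gives \eqref{eq:EL} on each of these open intervals.

Let $s_0$ be a point where $\gamma_G$ passes from edge $i+1$ to edge $i$ and where $Q_{\Tc}$ is continuous. By \eqref{eq:gap}, $\xi=Q_T(s_0)=\alpha_i=\beta_{i+1}$. By time reversal we may assume that the step is horizontal, and we use the functions \eqref{eq:f}. Near $\xi$ their boundary values satisfy
\begin{equation}\label{eq:glue}
f_{1,\pm}(x)=f_{0,\mp}(x)\quad(x>\xi),\qquad f_{2,\pm}(x)=f_{0,\mp}(x)\quad(x<\xi).
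\end{equation}
Near $\xi$ the measure $\sigma_k$ has density $\rho$, so $f_0$ is bounded there. If $\rho(\xi)>0$, then $f_1$ would have a logarithmic singularity, contrary to \eqref{eq:glue}. Hence $\rho(\xi)=0$, and the three functions are continuous at $\xi$ with a common value. The equality $f_1(\xi)=f_2(\xi)$ reads
\begin{equation}\label{eq:touch}
\hat b_l-\hat b_{l+1}=\int\frac{d(\tau_l+\tau_{l+1})(x)}{|x-\xi|}=\int_S\frac{ds}{|Q_T(s)-Q_T(s_0)|},
\end{equation}
where the interval $S\subset(0,1)$ does not depend on $T$. The left side is strictly decreasing in $T$, and the right side is non-decreasing by \eqref{eq:gap}. Since \eqref{eq:touch} holds at $\Tc$, it fails for $T>\Tc$. This proves part (b).

Finally let $T=\Tc$ and put $z=\xi+\zeta^3$. Define $f(\zeta)$ as $f_2(z)$ for $|\arg\zeta|<\pi/3$, as $f_1(z)$ for $|\arg(-\zeta)|<\pi/3$, and as $f_0(z)$ in the two remaining sectors. By \eqref{eq:glue}, $f$ is analytic near $0$. It is real for real $\zeta$, so $f(\zeta)=\sum_jd_j\zeta^j$ with real $d_j$. For small $r>0$,
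\[ -\pi\rho(\xi-r)=\sum_jd_jr^{j/3}\sin\frac{\pi j}3,\qquad -\pi\rho(\xi+r)=\sum_j(-1)^{j+1}d_jr^{j/3}\sin\frac{\pi j}3 . \]
Since $\xi\in\supp\mu^*$, there is a smallest $j$ not divisible by $3$ with $d_j\ne0$. It is odd, because $\rho\ge0$. Suppose that $j\ge5$. Then $f_2'(\xi+r)$ and $f_0'(\xi+\mathrm ir)$ both tend to $d_3$ as $r\downarrow0$. But the first is negative, while the second tends to $1+\int(x-\xi)^{-2}d\sigma_k>0$ by dominated convergence. So $j=1$, which proves part (d). \qed

\section{Proof of Theorem \ref{thm:counter}}\label{sec:counter}

\subsection{Proof of part (a)}

The unconstrained minimizer defines a measure $\Lambda\in\cA(\tilde\mu)$ carried by the edges of $G$. The variations $x\mapsto x+\eps g(x)$ show that $\Lambda$ is critical, so $\tilde\mu\preceq\mu^*$ by Proposition \ref{prop:comp}.

If $\tilde\mu=\mu^*$, then $\Lambda$ maximizes $P_\id$ over $\cA(\mu^*)$. In particular, it maximizes $\sum_ic_i\int x\,d\mu_i$ among all decompositions of $\mu^*$ into measures of masses $t_i$. Since $c_1>\dots>c_N$, an exchange of mass strictly increases this sum unless \eqref{eq:order} holds. So the unconstrained minimizer is ordered, and it equals the ordered minimizer. Both implications now follow from Theorem \ref{thm:crit}(b).

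\subsection{Adding a light group}

We build the example one edge at a time. To this end we consider \eqref{eq:DK}, with $\theta=1$, for a set of consecutive edges with arbitrary positive masses and arbitrary centers. Lemmas \ref{lem:exist}--\ref{lem:reg} remain valid, since their proofs do not use the normalization of the masses.

\begin{lemma}\label{lem:light}
Suppose that the ordered minimizer $(\mu_i)$ for a set of consecutive edges is separated. Let $j$ be the next edge and let $\xi$ lie to the left of all supports, or let $j$ be the preceding edge and let $\xi$ lie to the right of all supports. Give edge $j$ the mass $\delta$ and the center
\[ c_j=\xi-2\sum_iA_{ij}F_{\mu_i}(\xi). \]
For small $\delta$ the new ordered minimizer is separated. As $\delta\to0$, the support of its $j$th component shrinks to $\xi$, and the quantile functions of its other components converge uniformly to those of the $\mu_i$.
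\end{lemma}

\begin{proof}
Choose disjoint compact intervals $J_i$ and $J_j$ that contain $\supp\mu_i$ and $\xi$ in their interiors. Let $(\mu_i^\delta,\mu_j^\delta)$ minimize the new energy among vectors supported on these intervals. The field that $\mu_j^\delta$ exerts on each $J_i$ is $O(\delta)$-Lipschitz. By Lemma \ref{lem:stab}, the quantile functions of $\mu_i^\delta$ and $\mu_i$ differ by $O(\delta)$.

The measure $\mu_j^\delta$ is the equilibrium measure on $J_j$ in a field $V_\delta$. This field converges uniformly to $V_0(x)=\frac12(x-c_j)^2+2\sum_iA_{ij}U^{\mu_i}(x)$, which is strictly convex and has its minimum at $\xi$. There is a constant $\ell$ with $2U^{\mu_j^\delta}+V_\delta\le\ell$ on $\supp\mu_j^\delta$, and with the reverse inequality almost everywhere on $J_j$. The first inequality gives $V_\delta\le\ell+O(\delta)$ on the support. Averaging the second over short intervals around $\xi$ gives $\limsup_{\delta\to0}\ell\le V_0(\xi)$. So the support shrinks to $\xi$.

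For small $\delta$ all supports therefore lie in the interiors of their intervals. The vector is then critical, and by Lemma \ref{lem:exist} it is the ordered minimizer.
\end{proof}

\subsection{Proof of part (b)}

Since $p,q\ge2$, the lattice path has a corner. We shift the labels so that the three edges forming the corner are $1,2,3$. Then $A_{12}=A_{23}=1/2$ and $A_{13}=0$. The idea is that the first group compresses the second so strongly that the third sees a double well.

\emph{The first two edges.} Give edge $1$ mass $1$ and center $c_1=0$. Its equilibrium measure is the semicircle law on $[-2,2]$, whose Cauchy transform satisfies $F(w+1/w)=1/w$ for $|w|>1$. Take $w=-5/4$ and add edge $2$ at the point $w+1/w=-41/20$ by Lemma \ref{lem:light}. Then $c_2=-5/4$ and $F'(-41/20)=-1/(w^2-1)=-16/9$.

By \eqref{eq:EL}, the new minimizer satisfies
\begin{equation}\label{eq:two}
2\,\Re F_{\mu_2}(x)=x-c_2-F_{\mu_1}(x),\qquad x\in[\alpha_2,\beta_2].
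\end{equation}
The right side tends to $0$ with the mass of edge $2$. We fix this mass so small that
\[ F_{\mu_1}'<-1\quad\text{on }[\alpha_2,\beta_2],\qquad \alpha_2-F_{\mu_2}(\alpha_2)<c_2 . \]

\emph{The third edge.} For $\xi\le\alpha_2$ put
\[ c_3=\xi-F_{\mu_2}(\xi),\qquad V_\xi(x)=\tfrac12(x-c_3)^2+U^{\mu_2}(x), \]
so that $V_\xi'(\xi)=0$. By \eqref{eq:two}, $V_\xi''=\frac12(1+F_{\mu_1}')<0$ on $(\alpha_2,\beta_2)$. For $\xi=\alpha_2$ it follows that $V_\xi(\beta_2)<V_\xi(\xi)$. By continuity we can fix $\xi<\alpha_2$ and $u\in(\beta_2,\alpha_1)$ such that
\begin{equation}\label{eq:well}
c_3<c_2,\qquad V_\xi(u)<V_\xi(\xi).
\end{equation}
Add edge $3$ at this point $\xi$. Then add the remaining edges one at a time, at points so far out that the centers stay strictly decreasing.

\emph{Failure of the variational inequality.} At each stage let
\[ \Phi(x)=\tfrac12(x-c_3)^2+2\sum_jA_{3j}U^{\mu_j}(x). \]
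Let the mass of the newest edge tend to $0$. Then $\Phi(u)$ converges to its previous value, since $u$ stays away from the supports. By the principle of descent \cite[Theorem I.6.8]{ST}, the lower limit of $\Phi(\alpha_3)$ is at least its previous value. When edge $3$ is added, these previous values are $V_\xi(u)$ and $V_\xi(\xi)$. By \eqref{eq:well}, we can choose the masses successively so small that the final ordered minimizer is separated and
\[ \Phi(u)<\Phi(\alpha_3). \]
The function $\Phi$ is constant on $\supp\mu_3$ by \eqref{eq:EL}. So moving a little mass of $\mu_3$ to a neighborhood of $u$ lowers $E$. The ordered minimizer is thus not the unconstrained one, and the latter is not ordered.

\emph{Normalization.} Let $M$ be the total mass. Dividing all measures by $M$ gives the problem \eqref{eq:DK} with total mass one, the same centers and $\theta=M$. Take $T=M/(t(1-t))$. Each step of the lattice path introduces one new vertex, so the equations $c_i=(1-t)a_{k(i)}+tb_{l(i)}$ can be solved in turn. The resulting $a_k$ and $b_l$ are strictly decreasing. The ordered minimizer is separated, so $T<\Tc(t)$ by Theorem \ref{thm:crit}(a). By part (a), $\tilde\mu\ne\mu^*$. \qed

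\end{document}
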